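\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{fact}{Fact}

\newcommand{\PC}{\mathbb{P}_c}
\newcommand{\PF}{\mathbb{P}_f}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Frac}{\operatorname{Frac}}

\title{Exponential Lower Bounds for Unrestricted Arithmetic Proofs\\ over Noetherian Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The arithmetic proof systems $\PF(R)$ and $\PC(R)$ of Hrube\v{s} and Tzameret derive polynomial identities over a commutative ring $R$ from the ring axioms. We prove an exponential lower bound for these systems, with no restriction on the depth, degree or shape of proofs.

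We construct one Noetherian domain $R\subseteq\mathbb R$ of dimension one and, for all $m,d\ge2$, a true identity
\[
\prod_{i=1}^d\ \sum_{j=1}^m a_{ij}x_{ij}=\prod_{i=1}^d\ \sum_{j=1}^m c_{ij}x_{ij}
\]
over $R$, every $\PC(R)$ proof of which has at least $m^d$ lines. This is one line for each monomial. For $m=2$ it is exponential in the size of the identity. If both sides are multiplied by a suitable nonzero constant, $O(md)$ lines suffice. Hence the elimination of divisions from proofs, which is efficient over fields, can have exponential cost over a domain. We also obtain an exponential lower bound for a Pfaffian identity over a Noetherian unique factorization domain.

We do not obtain a superpolynomial lower bound over a field. For prime fields, the same method reduces that problem to a circuit lower bound.
\end{abstract}

\section{Introduction}

Two arithmetic expressions that define the same polynomial can be transformed into each other by the laws of commutative rings. It is enough to expand both into monomials and compare coefficients. This takes exponentially many steps, and in practice one nearly always finds a shortcut. The systems $\PF$ and $\PC$ of Hrube\v{s} and Tzameret \cite{HT09,HT15} formalize such calculations, with formulas and with circuits respectively. The main problem about them is whether a shortcut always exists:
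\begin{quote}
Is there a family of true polynomial identities that has no polynomial-size proofs from the ring axioms?
\end{quote}
The problem makes sense over any commutative ring of constants. It asks whether symbolic manipulation is enough to certify the answers to polynomial identity testing. Over $GF(2)$ it is also an algebraic counterpart of the lower bound problem for Frege and extended Frege.

The shortcuts known over fields are powerful. In \cite{HT15} it is shown that proofs can be homogenized, balanced and cleared of divisions, and that the determinant identities have polynomial-size $\PC$ proofs. Liu \cite[Theorem 1.2]{Liu26}, building on \cite{RS05,LTW18}, shows that over any field every identity between noncommutative formulas has a polynomial-size equational proof. In the other direction, \cite{HT09} gives exponential lower bounds for restricted kinds of proofs. Hrube\v{s} \cite{Hru11} gives a quadratic lower bound on the number of commutativity axioms, and Li and Tzameret \cite{LT13} extend his method to identities of matrix algebras. We are not aware of an earlier superpolynomial lower bound for unrestricted $\PF(R)$ or $\PC(R)$.

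In this paper we answer the question for Noetherian domains. There is a fixed subring $R$ of the real numbers, Noetherian and of dimension one, over which an equality of two products of linear forms needs a separate axiom for every monomial. Domains of dimension zero are fields, so one is the least dimension of a domain that is not a field. The identities are easy to test, and they have very short proofs over the fraction field of $R$. They even hold when the variables do not commute. Thus neither the division elimination theorem of \cite{HT15} nor the upper bound of \cite{Liu26} extends from fields to Noetherian domains.

The argument is short and uses no circuit lower bound. A proof with $k$ lines uses at most $k$ facts about the constants. It remains valid in any other ring in which those $k$ facts hold. We choose the constants so that any such list of facts, if it is short, leaves some coefficient of the identity free to be nonzero. The point that needs care is that the proof may introduce arbitrary new constants from $R$.

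\paragraph{What is not proved.}
The paper \cite{HT15} works over fields, and that is the case relevant to propositional proof complexity. We fall short of it. Our rings are built for the purpose and are not finitely generated, and our results give no lower bound over $\Z$, over a field, or for Frege systems. Over $GF(p)$ we prove only a reduction to arithmetic circuit complexity (Theorem~\ref{thm:field}).

\paragraph{Sources of the ideas.}
Counting generators of an ideal to bound the number of axioms in a proof is the approach of \cite{Hru11,LT13}. There the generators are commutators or matrix identities, and here they are relations among constants. Reading a proof as a certificate of ideal membership underlies the Ideal Proof System of Grochow and Pitassi \cite{GP18}. Our constants come from the edge ring of a bipartite graph, whose minimal relations correspond to chordless cycles (see Ohsugi and Hibi \cite{OH99}). Gluing infinitely many local rings into one Noetherian ring is a construction of Nagata \cite{Nag62} and Hochster \cite{Hoc73}. We prove the cases of these results that we need.

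\subsection{Arithmetic proofs over a ring}

All rings are commutative and have a unit. We write $[n]=\{1,\dots,n\}$. A \emph{circuit} over $R$ is a directed acyclic graph with one output, whose leaves are variables or elements of $R$ and whose other nodes are binary gates $+$ and $\cdot$. Its \emph{size} is the number of nodes, so every constant has size one. A \emph{formula} is a circuit that is a tree. The polynomial computed by $F$ is denoted $\widehat F$.

\paragraph{The systems $\PF(R)$ and $\PC(R)$.}
We use the definitions of \cite{HT15}, with a ring in place of the field. A proof is a sequence of equations, called \emph{lines}. Each line is an axiom or follows from earlier lines by one of the rules
\[
\frac{F=G}{G=F}\,,\qquad
\frac{F=G\quad G=H}{F=H}\,,\qquad
\frac{F_1=G_1\quad F_2=G_2}{F_1+F_2=G_1+G_2}\,,\qquad
\frac{F_1=G_1\quad F_2=G_2}{F_1\cdot F_2=G_1\cdot G_2}\,.
\]
The \emph{general axioms} are $F=F$, commutativity and associativity of both operations, distributivity, and
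\[
F+0=F,\qquad F\cdot0=0,\qquad F\cdot1=F.
\]
The \emph{constant axioms} are all equations
\[
a=b+c\qquad\text{and}\qquad a=b\cdot c,\qquad a,b,c\in R,
\]
that hold in $R$.

In $\PF(R)$ the two sides of a line are formulas. In $\PC(R)$ they are circuits. The latter system has two more general axioms, which equate a sum or product of two subcircuits that may share nodes with the sum or product of disjoint copies of them. The \emph{size} of a proof is the total size of its lines. Every $\PF(R)$ proof is a $\PC(R)$ proof, so lower bounds for $\PC(R)$ apply to both systems.

\section{Overview of results and techniques}

\subsection{Main theorem}

\begin{theorem}[Main theorem]\label{thm:main}
There is a Noetherian domain $R\subseteq\mathbb R$ of Krull dimension one with the following property. For all $m,d\ge2$ there are constants $a_{ij},c_{ij}\in R$ such that the formulas
\begin{equation}\label{eq:FG}
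F=\prod_{i=1}^d\ \sum_{j=1}^m a_{ij}\cdot x_{ij},\qquad
G=\prod_{i=1}^d\ \sum_{j=1}^m c_{ij}\cdot x_{ij}
\end{equation}
compute the same polynomial, and:
\begin{enumerate}[(i)]
\item every $\PC(R)$ proof of $F=G$ contains at least $m^d$ distinct constant axioms;
\item for some nonzero $\gamma\in R$, the equation $\gamma\cdot F=\gamma\cdot G$ has a $\PF(R)$ proof with $O(md)$ lines;
\item $F=G$ has a $\PF(\Frac R)$ proof with $O(md)$ lines.
\end{enumerate}
The proofs in (ii) and (iii) have size polynomial in $md$.
\end{theorem}

For $m=2$ we get depth-three identities of size $s$ that require $2^{\Omega(s)}$ lines. By (ii), cancelling a single nonzero constant can increase the length of a proof exponentially. Over a field, any nonzero factor of polynomial degree can be cancelled at polynomial cost \cite{HT15}.

The theorem can also be read as a statement about the field $\mathbb R$. The identity $F=G$ has short $\PC(\mathbb R)$ proofs, but each of them uses a constant that is not a polynomial with rational coefficients in the constants of the identity.

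\subsection{Unique factorization domains}

In the identity \eqref{eq:FG}, corresponding factors on the two sides are proportional over $\Frac R$ but not over $R$. One might suspect that the lower bound reflects only this failure of unique factorization. The next theorem shows otherwise.

\begin{theorem}\label{thm:ufd}
There is a Noetherian unique factorization domain $R'$ with the following property. For every $n\ge2$ there is an alternating $4n\times4n$ matrix $M$ over $R'$ such that, for a $4n\times2n$ matrix $X$ of variables,
\[
\Pf(X^{t}MX)=0
\]
is a true identity between circuits of size polynomial in $n$, and every $\PC(R')$ proof of it has at least $\binom{4n}{2n}$ lines.
\end{theorem}

\subsection{Lifting proofs}

Both theorems rest on one operation. Write a ring as a quotient $S/P$, and replace each constant in a proof by a preimage in $S$. The general axioms stay true. A constant axiom may become false, but its two sides differ by an element of $P$, which we call its \emph{defect}. The two sides of the last line then agree modulo the ideal generated by the defects.

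Suppose that $S$ is local, with maximal ideal $\nn$. The image of an ideal generated by $k$ defects has dimension at most $k$ in the vector space $P/\nn P$. This holds whichever constants the proof has used. It is therefore enough to find a small identity whose lifted coefficients span a large subspace of $P/\nn P$.

Section~\ref{sec:lift} proves this criterion, and Section~\ref{sec:hard} constructs the identity. Section~\ref{sec:glue} places the constants for all $m$ and $d$ in a single Noetherian ring.

\subsection{Applications to prime fields}

The presentation $GF(p)=\Z/(p)$ has only one relation, so counting generators gives nothing. The lifted proof still carries information, because it computes the cofactor of $p$.

\begin{theorem}\label{thm:field}
Let $p$ be a prime and let $F,G$ be circuits over $\Z$ with constants in $\{0,\dots,p-1\}$. Suppose that $F=G$, read modulo $p$, has a $\PC(GF(p))$ proof of size $s$. Then the reduction modulo $p$ of the integer polynomial $(\widehat F-\widehat G)/p$ has a circuit of size $O(s)$ over $GF(p)$. The implied constant is independent of $p$.
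\end{theorem}

\begin{corollary}\label{cor:log}
Let $\lambda(p)$ be the circuit complexity over $GF(p)$ of the truncated logarithm $\sum_{k=1}^{p-1}(-1)^{k-1}x^k/k$. The identity $(x+1)^p=x^p+1$, written with circuits of size $O(\log p)$, requires $\PC(GF(p))$ proofs of size $\Omega(\lambda(p))$.
\end{corollary}

We do not know whether $\lambda(p)$ is superpolynomial in $\log p$.

\section{Lifting proofs and counting relations}\label{sec:lift}

Let $S$ be a ring, $P$ a proper ideal, and $T=S/P$. A \emph{lifting} is a map $c\mapsto\tilde c$ from $T$ to $S$ such that $\tilde c+P=c$ for all $c$, and $\tilde0=0$, $\tilde1=1$. It need not respect sums or products.

For a circuit $F$ over $T$, let $F^{\uparrow}$ be the polynomial over $S$ computed by $F$ after every constant $c$ is replaced by $\tilde c$. The \emph{defects} of the constant axioms $a=b+c$ and $a=b\cdot c$ are
\[
\tilde a-\tilde b-\tilde c\qquad\text{and}\qquad\tilde a-\tilde b\,\tilde c,
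\]
respectively. They lie in $P$.

\begin{lemma}\label{lem:lift}
Fix a lifting and a $\PC(T)$ proof of $F=G$. Let $J\subseteq P$ be the ideal generated by the defects of the constant axioms in the proof. Then every coefficient of $F^{\uparrow}-G^{\uparrow}$ lies in $J$.
\end{lemma}

\begin{proof}
We show by induction that $U^{\uparrow}\equiv V^{\uparrow}\pmod J$ for every line $U=V$.

Equal constants receive equal lifts, and $0,1$ are lifted to $0,1$. Hence a general axiom becomes an instance of the same axiom over $S$, and $U^{\uparrow}=V^{\uparrow}$. For a constant axiom, $U^{\uparrow}-V^{\uparrow}$ is its defect. Finally, congruence modulo $J$ is symmetric, transitive, and compatible with sums and products, so the four rules preserve it.
\end{proof}

We apply the lemma to local rings of the following kind. Let $\Theta=(\Theta_1,\dots,\Theta_r)$ be indeterminates, let $\pp\subseteq(\Theta)$ be an ideal of $\Q[\Theta]$, and put $A=\Q[\Theta]/\pp$. Write $\theta_i$ for the image of $\Theta_i$ in $A$. For a field $L\supseteq\Q$, let
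\[
A\langle L\rangle:=\text{the localization of }L\otimes_\Q A\text{ at the maximal ideal }(\theta_1,\dots,\theta_r).
\]
Call $A$ \emph{admissible} if $r\ge1$, the $\theta_i$ are distinct and nonzero, and $L\otimes_\Q A$ is a domain for every field $L\supseteq\Q$. In this case $A\subseteq A\langle L\rangle$. Also no $\theta_i$ is rational, since $\pp\subseteq(\Theta)$.

\begin{proposition}\label{prop:count}
Let $A$ be admissible. Let $F,G$ be circuits with constants in $\Q\cup\{\theta_1,\dots,\theta_r\}$ that compute the same polynomial over $A$. Replace each $\theta_i$ by $\Theta_i$, and let $V\subseteq\pp$ be the $\Q$-span of the coefficients of the difference of the two resulting polynomials. Let $N$ be the dimension of the image of $V$ in $\pp/(\Theta)\pp$.

Then, for every field $L\supseteq\Q$, every $\PC(A\langle L\rangle)$ proof of $F=G$ contains at least $N$ distinct constant axioms.
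\end{proposition}

\begin{proof}
Let $S$ be the localization of $L[\Theta]$ at $(\Theta)$, let $\nn$ be its maximal ideal, and let $P=\pp S$. Then $A\langle L\rangle=S/P$. Choose a lifting that fixes the rational numbers and sends $\theta_i$ to $\Theta_i$. All other elements are lifted arbitrarily.

Suppose that the proof has $k$ distinct constant axioms, with defects $e_1,\dots,e_k\in P$. By Lemma~\ref{lem:lift}, every $v\in V$ has the form
\[
v=h_1e_1+\dots+h_ke_k,\qquad h_i\in S.
\]
Let $h_i(0)\in L$ be the residue of $h_i$ modulo $\nn$. Then
\[
v\equiv h_1(0)e_1+\dots+h_k(0)e_k\pmod{\nn P}.
\]
So the $L$-span of the image of $V$ in $P/\nn P$ has dimension at most $k$.

On the other hand,
\[
P/\nn P\cong L\otimes_\Q\bigl(\pp/(\Theta)\pp\bigr).
\]
Indeed, extension of scalars and localization are exact, and localizing at $(\Theta)$ does not change a module annihilated by $(\Theta)$. Hence this span has dimension $N$, and $k\ge N$.
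\end{proof}

\begin{remark}\label{rem:strong}
The same proof applies to a much stronger system. We may add, free of charge, all substitution instances of all polynomial identities with integer coefficients, since these stay true after lifting. We may also count any true equation between two variable-free circuits as a single constant axiom, since it has a single defect.
\end{remark}

\section{An identity with exponentially many independent coefficients}\label{sec:hard}

\subsection{The constants}

Fix $m,d\ge2$. The index $i$ ranges over $[d]$, and $i+1$ is taken cyclically. Start with $q=md+d$ symbols $y_{ij}$ and $z_i$, where $i\in[d]$ and $j\in[m]$. Put
\[
B=2d+1,\qquad D=B^{q}.
\]
List the symbols in any order and identify them with the powers
\[
t^{D+B^0},\ t^{D+B^1},\ \dots,\ t^{D+B^{q-1}}
\]
of one indeterminate $t$. This choice keeps short products of the symbols independent.

\begin{lemma}\label{lem:digits}
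Suppose that a product of $k\le2d$ symbols equals, in $\Q[t]$, a product of $k'$ symbols. Then the two products contain the same symbols with the same multiplicities.
\end{lemma}

\begin{proof}
The exponent of the first product is $kD+\rho$, where $0\le\rho\le2dB^{q-1}<D$. The exponent of the second is $k'D+\rho'$ with $\rho'\ge0$. Hence $k'\le k$, which gives $\rho'<D$ as well. Therefore $k'=k$ and $\rho'=\rho$. All multiplicities are less than $B$, so in both products they are the digits of $\rho$ in base $B$.
\end{proof}

Define
\begin{equation}\label{eq:const}
a_{ij}:=y_{ij}z_i,\qquad c_{ij}:=y_{ij}z_{i+1},\qquad
A_{m,d}:=\Q[\,a_{ij},c_{ij}:i\in[d],\,j\in[m]\,]\subseteq\Q[t].
\end{equation}
With these constants, both formulas in \eqref{eq:FG} compute
\[
z_1\cdots z_d\ \prod_{i=1}^d\ \sum_{j=1}^m y_{ij}x_{ij}.
\]
So $F=G$ is a true identity over $A_{m,d}$.

Let $\Theta$ consist of indeterminates $\mathsf a_{ij}$ and $\mathsf c_{ij}$. Let $\pp$ be the kernel of the map $\Q[\Theta]\to A_{m,d}$ that sends them to $a_{ij}$ and $c_{ij}$. The generators are positive powers of $t$, so $\pp\subseteq(\Theta)$. They are distinct by Lemma~\ref{lem:digits}. For every field $L\supseteq\Q$, the ring $L\otimes_\Q A_{m,d}$ is a subring of $L[t]$, and $L[t]$ is integral over it. Thus $A_{m,d}$ is admissible, and $A_{m,d}\langle L\rangle$ has dimension one.

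\subsection{Independence of the coefficients}

For $w\in[m]^d$ put
\[
\mathsf a_w=\prod_{i=1}^d\mathsf a_{i,w_i},\qquad
\mathsf c_w=\prod_{i=1}^d\mathsf c_{i,w_i}.
\]
The space $V$ of Proposition~\ref{prop:count} is spanned by the $m^d$ binomials $\mathsf a_w-\mathsf c_w$.

\begin{lemma}\label{lem:divisor}
No proper divisor of the monomial $\mathsf a_w$ occurs with a nonzero coefficient in an element of $\pp$.
\end{lemma}

\begin{proof}
Let $\mu=\prod_{i\in I}\mathsf a_{i,w_i}$, where $I\subsetneq[d]$. Every monomial in $\Theta$ is mapped to a power of $t$. It suffices to show that no other monomial $\nu$ has the same image as $\mu$, for then nothing can cancel the image of $\mu$.

Suppose that $\nu$ and $\mu$ have the same image. By Lemma~\ref{lem:digits}, they give the same product of the symbols $y_{ij},z_i$. Comparing the symbols $y_{ij}$, we see that
\[
\nu=\prod_{i\in I\setminus K}\mathsf a_{i,w_i}\ \prod_{i\in K}\mathsf c_{i,w_i}
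\]
for some $K\subseteq I$. Comparing the symbols $z_i$ gives
\[
\prod_{i\in K}z_i=\prod_{i\in K}z_{i+1}.
\]
So $K$ is invariant under the cyclic shift of $[d]$. Since $K\neq[d]$, it is empty, and $\nu=\mu$.
\end{proof}

\begin{lemma}\label{lem:indep}
The binomials $\mathsf a_w-\mathsf c_w$, $w\in[m]^d$, are linearly independent in $\pp/(\Theta)\pp$.
\end{lemma}

\begin{proof}
Let $\varphi_w$ be the linear functional that takes the coefficient of $\mathsf a_w$. Let $f\in\pp$ and let $\xi$ be one of the indeterminates. If $\xi$ does not divide $\mathsf a_w$, then $\varphi_w(\xi f)=0$. Otherwise $\varphi_w(\xi f)$ is the coefficient of $\mathsf a_w/\xi$ in $f$, which is zero by Lemma~\ref{lem:divisor}. Hence $\varphi_w$ vanishes on $(\Theta)\pp$.

Now $\varphi_w(\mathsf a_v-\mathsf c_v)$ is $1$ if $v=w$ and $0$ otherwise. The lemma follows.
\end{proof}

\subsection{Short proofs of a multiple}

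\begin{lemma}\label{lem:short}
Let $\gamma=a_{11}a_{21}\cdots a_{d1}$. The equation $\gamma\cdot F=\gamma\cdot G$ has a $\PF(A_{m,d})$ proof with $O(md)$ lines, each of size $O(md)$.
\end{lemma}

\begin{proof}
Let $F_i$ and $G_i$ be the $i$th linear factors of $F$ and $G$. By \eqref{eq:const},
\[
c_{i1}a_{ij}=y_{i1}y_{ij}z_iz_{i+1}=a_{i1}c_{ij}.
\]
Distributing the scalars and using these equalities of constants, we prove
\begin{equation}\label{eq:factor}
c_{i1}\cdot F_i=a_{i1}\cdot G_i
\end{equation}
in $O(m)$ lines.

We take the products in \eqref{eq:FG} to be bracketed from the left. Let $\alpha_k=a_{11}\cdots a_{k1}$ and $\gamma_k=c_{11}\cdots c_{k1}$, each regarded as a single constant. We prove, for $k=1,\dots,d$,
\begin{equation}\label{eq:prefix}
\gamma_k\cdot(F_1\cdots F_k)=\alpha_k\cdot(G_1\cdots G_k).
\end{equation}
The case $k=1$ is \eqref{eq:factor}. To pass from $k$ to $k+1$, multiply \eqref{eq:prefix} by \eqref{eq:factor} for $i=k+1$. Then regroup the four factors on each side and apply two constant axioms. This takes $O(1)$ lines. Finally, $\gamma_d=\alpha_d=\gamma$.
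\end{proof}

\section{Gluing the rings}\label{sec:glue}

So far each identity has its own ring. The following form of the construction of Nagata and Hochster combines the rings while preserving the local rings used in Proposition~\ref{prop:count}.

\begin{proposition}\label{prop:glue}
Let $A_1,A_2,\dots$ be admissible, and let $A$ be their tensor product over $\Q$. Then $A$ is a domain, and it has a localization $R$ with the following properties.
\begin{enumerate}[(i)]
\item For every $n$ there is a field $L_n$ such that $A_n\subseteq R\subseteq A_n\langle L_n\rangle$.
\item The localization of $R$ at any maximal ideal is one of the rings $A_n\langle L_n\rangle$.
\item $R$ is Noetherian.
\item If $L\otimes_\Q A_n$ is a unique factorization domain for every $n$ and every field $L\supseteq\Q$, then so is $R$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $C$ is a domain containing $\Q$, then $C\otimes A_n$ embeds in $\Frac(C)\otimes A_n$ and is therefore a domain. It follows that the rings $A_{\le k}=A_1\otimes\dots\otimes A_k$ are domains, and so is their union $A$.

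Let $\mm_n\subseteq A$ be the ideal generated by the generators $\theta_i$ of $A_n$. The quotient $A/\mm_n$ is the tensor product of the remaining algebras, so it is a domain. Let $L_n$ be its fraction field. Then $\mm_n$ is prime, and
\[
A_{\mm_n}=A_n\langle L_n\rangle.
\]
A nonzero element of $A_{\le k}$ does not belong to $\mm_n$ for any $n>k$. In particular, every nonzero element of $A$ belongs to only finitely many $\mm_n$.

Define $R$ by inverting all elements of $A$ that lie outside $\bigcup_n\mm_n$. Part (i) is immediate.

\smallskip\noindent\emph{Part (ii).}
It suffices to show that an ideal $I$ of $A$ contained in $\bigcup_n\mm_n$ is contained in a single $\mm_n$. Suppose not. Choose a nonzero $f\in I$, and let
\[
E=\{n:f\in\mm_n\}.
\]
This set is finite. By prime avoidance, some $g\in I$ lies outside $\mm_n$ for all $n\in E$. Choose $k$ with $f,g\in A_{\le k}$, and consider $g+uf$ for $u\in\Q$.

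If $n\in E$, then $g+uf\notin\mm_n$. If $n\le k$ and $n\notin E$, at most one value of $u$ gives $g+uf\in\mm_n$. If $n>k$, then $g+uf\in\mm_n$ only when $g+uf=0$, which excludes at most one further value. Since $\Q$ is infinite, some $g+uf\in I$ lies in no $\mm_n$. This is a contradiction.

\smallskip\noindent\emph{Part (iii).}
Let $I$ be a nonzero ideal of $R$, and choose a nonzero $f\in I$. Only finitely many maximal ideals contain $f$. The localization at each of them is Noetherian by (ii). For each of them, choose finitely many elements of $I$ that generate the localization of $I$. Together with $f$, these elements generate $I$ locally at every maximal ideal. Hence they generate $I$.

\smallskip\noindent\emph{Part (iv).}
We first show by induction that $A_{\le k}$ is a unique factorization domain. A prime element $\pi$ of $A_{\le k}$ stays prime in $A_{\le k+1}$, because $(A_{\le k}/\pi)\otimes A_{k+1}$ is a domain. Inverting all these primes gives $\Frac(A_{\le k})\otimes A_{k+1}$, which is a unique factorization domain by assumption. Nagata's criterion says that a Noetherian domain has unique factorization if it does after inverting a set of prime elements. This completes the induction.

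Prime elements stay prime at every later stage, and therefore in $A$. So every nonzero nonunit of $A$ is a product of primes. Thus $A$ is a unique factorization domain, and so is its localization $R$.
\end{proof}

\section{Concluding the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:glue} to an enumeration of the algebras $A_{m,d}$, $m,d\ge2$. The resulting ring $R$ is a Noetherian domain. Its localizations at maximal ideals have dimension one, so $R$ has dimension one.

Use a separate indeterminate $t_{m,d}$ for each $A_{m,d}$. Then $R$ is a subring of the rational function field in these countably many indeterminates. Sending them to algebraically independent real numbers embeds $R$ in $\mathbb R$.

Fix $m,d$, and take the constants \eqref{eq:const}. We have $R\subseteq A_{m,d}\langle L\rangle$ for some field $L$. So any $\PC(R)$ proof of $F=G$ is also a $\PC(A_{m,d}\langle L\rangle)$ proof. By Proposition~\ref{prop:count} and Lemma~\ref{lem:indep}, it contains at least $m^d$ distinct constant axioms. This is (i).

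Part (ii) is Lemma~\ref{lem:short}. For (iii), multiply the last line of that proof by $\gamma^{-1}$ and simplify, using $O(1)$ further lines.
\end{proof}

\section{Applications}

\subsection*{A Pfaffian identity over a unique factorization domain}

We use two known facts.

\begin{fact}[\cite{KL80,Avr79}]
Let $L$ be a field and $\mathsf M$ a generic alternating matrix of order at least $2n$, where $n\ge2$. The Pfaffians of its principal $2n\times2n$ submatrices generate a prime ideal in the polynomial ring over $L$ in its entries above the diagonal. The quotient is a unique factorization domain.
\end{fact}

\begin{fact}[\cite{MSV04}]
The Pfaffian of a $2n\times2n$ alternating matrix has a division-free circuit with integer constants, of size polynomial in $n$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:ufd}]
Let $\mathsf M$ be the generic alternating $4n\times4n$ matrix, and let $\Theta$ be its entries above the diagonal. Let $\pp\subseteq\Q[\Theta]$ be generated by the Pfaffians $\Pf(\mathsf M_I)$, where $I\subseteq[4n]$ and $|I|=2n$. These are forms of degree $n\ge2$. By the first fact, $A_n=\Q[\Theta]/\pp$ is admissible and satisfies the hypothesis of Proposition~\ref{prop:glue}(iv). Let $R'$ be the ring obtained by gluing these algebras. It is a Noetherian unique factorization domain.

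Let $M$ be the image of $\mathsf M$ over $A_n\subseteq R'$. In circuits, write each entry below the diagonal as $-1$ times the corresponding entry above it. The second fact gives a polynomial-size circuit for $\Pf(X^tMX)$. The rank of an alternating matrix over a field is the largest order of a nonzero principal Pfaffian. So $M$ has rank less than $2n$ over $\Frac A_n$, and this circuit computes zero.

The space $V$ of Proposition~\ref{prop:count} is spanned by the coefficients of $\Pf(X^t\mathsf MX)$ as a polynomial in $X$. It therefore contains the value of this polynomial at every rational matrix $X$. Taking the columns of $X$ to be the unit vectors indexed by $I$, we get $\Pf(\mathsf M_I)\in V$.

These Pfaffians are linearly independent, because each monomial of $\Pf(\mathsf M_I)$ determines $I$. They stay independent modulo $(\Theta)\pp$, since that ideal is generated by forms of degree $n+1$. Proposition~\ref{prop:count} and Proposition~\ref{prop:glue}(i) now give the bound $\binom{4n}{2n}$.
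\end{proof}

\subsection*{Proofs modulo a prime}

\begin{proof}[Proof of Theorem~\ref{thm:field}]
Lift the elements of $GF(p)$ to $\{0,\dots,p-1\}\subseteq\Z$. By Lemma~\ref{lem:lift}, for each line $U=V$ the difference $U^{\uparrow}-V^{\uparrow}$ is divisible by $p$. Define a polynomial over $GF(p)$ by
\[
E(U,V):=\frac{U^{\uparrow}-V^{\uparrow}}{p}\bmod p.
\]
For a general axiom $E(U,V)=0$, and for a constant axiom it is a field element. For the four rules we have
\begin{align*}
E(V,U)&=-E(U,V),\\
E(U,W)&=E(U,V)+E(V,W),\\
E(U_1+U_2,\,V_1+V_2)&=E(U_1,V_1)+E(U_2,V_2),\\
E(U_1\cdot U_2,\,V_1\cdot V_2)&=E(U_1,V_1)\,\widehat U_2+\widehat V_1\,E(U_2,V_2).
\end{align*}
Here $\widehat U_2$ and $\widehat V_1$ are computed over $GF(p)$ by circuits that occur in the proof.

Take all the circuits in the proof, and add $O(1)$ nodes per line according to these equations. The result has size $O(s)$ and computes $E(F,G)$. By the assumption on the constants of $F$ and $G$, this is the required polynomial.
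\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:log}]
Write both $p$th powers by repeated squaring, so that the only constant is $1$. For $1\le k<p$,
\[
\frac1p\binom pk=\frac{(p-1)(p-2)\cdots(p-k+1)}{k!}\equiv\frac{(-1)^{k-1}}{k}\pmod p.
\]
Hence $\bigl((x+1)^p-x^p-1\bigr)/p$ reduces to the truncated logarithm. Apply Theorem~\ref{thm:field}.
\end{proof}

\end{document}
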